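\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\simlgr}{\buildrel\sim\over\longrightarrow}

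\begin{document}

\title{Abhyankar's lemma for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a henselian regular local ring with residue field $k$ of
characteristic zero, and let $D$ be a strict normal crossing divisor on
$\Spec A$ with any number of branches. For every linear algebraic $k$--group
$G$, we prove that a $G$--torsor over the fraction field of $A$ whose
ramification lies in $D$ is the generic fibre of a unique loop torsor. For
finite $G$ this is Abhyankar's lemma. As a consequence we classify, Zariski
locally, all $G$--torsors over the complement of $D$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A torsor over the function field of a variety is ramified along a divisor. In
characteristic zero one can blow up until this divisor has normal crossings,
and it is then natural to ask what the torsor looks like near one of its
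points. For a finite structure group the answer is Abhyankar's lemma
\cite[XIII.5]{SGA1}: the ramification is that of a Kummer cover, and it
disappears when roots of the equations of the branches are extracted.

For a linear algebraic group $G$ over a field $k$ of characteristic zero there
is an obvious candidate for the answer. Put
$R_r=k[t_1^{\pm1},\dots,t_r^{\pm1}]$. A cocycle $z\in Z^1(k,G)$ and a
homomorphism $\eta:\mu_m^r\to{}^zG$ determine, through the Kummer cover
$x_i^m=t_i$, a $G$--torsor over $R_r$. These are the \emph{loop torsors} of
Gille and Pianzola \cite{GP}. Chernousov, Gille and Pianzola \cite{CGP} proved
that they account for all the torsors over $k(t_1,\dots,t_r)$ which are
unramified on the whole torus $\Spec R_r$.

A ramification theory on arbitrary varieties requires the local statement.
Let $A$ be a henselian regular local ring with coefficient field $k$, fraction
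field $K$ and regular system of parameters $t_1,\dots,t_n$. Let $r\le n$,
$D=\{t_1\cdots t_r=0\}$ and $A_D=A[1/t_1\cdots t_r]$. Gille \cite{G1,G2} has
developed the theory of loop torsors over $A_D$, with criteria for isomorphism
and for isotropy. That theory applies to torsors which are known in advance to
be loop torsors. We show that Zariski locally there are no others.

\begin{theorem}\label{main1}
For every linear algebraic $k$--group $G$, twisting induces a bijection
$$
\bigsqcup_{[L]\in H^1_{loop}(R_r,G)}H^1_{Zar}(A_D,{}^LG)\ \simlgr\ H^1(A_D,G).
$$
\end{theorem}

This follows from a stronger result, in which the torsor need only be defined
in codimension one. Let $H^1(K,G)_{A_D-unr}$ be the set of classes which extend
to the local ring of every height one prime of $A_D$, and let
$F_n=k((t_1))\cdots((t_n))$.

\begin{theorem}\label{main}
For every linear algebraic $k$--group $G$, pull-back is a bijection
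$$
H^1_{loop}(R_r,G)\ \simlgr\ H^1(K,G)_{A_D-unr}.
$$
If $r=n$, the map $H^1(K,G)_{A_D-unr}\to H^1(F_n,G)$ is bijective as well.
\end{theorem}

The group may be disconnected, anisotropic or exceptional, and $n$ and $r$ are
arbitrary.

Let us say where the difficulty lies. Over $R_r$ one restricts a torsor to the
coordinate lines. Over $A$ one has only discs. A disc can be completed to a
projective line by patching, provided that the torsor extends equivariantly to
the generic point of a coordinate axis of the Kummer cover. That point has
codimension $n-1$. So for $n\le3$ the extension comes from the purity theorem
of Colliot-Th\'el\`ene and Sansuc in dimension two \cite{CTS}. For larger $n$
it has to be constructed, and this takes up most of the paper. We start from
an extension over the henselization of the point, and descend it to the local
ring by Noetherian induction (Theorem~\ref{model}). Each step moves a polar
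divisor off the superfluous sheets of an \'etale neighbourhood. The branches of
$D$ rule out a general position argument. Instead we simplify the Newton
polyhedron of the divisor, one variable at a time (Proposition~\ref{sep}).

Several ideas are borrowed. The transfer of a torsor from a relative curve to
the affine line is the method of Quillen, Gabber and
Colliot-Th\'el\`ene--Ojanguren \cite{CTO}; we use it with quasi-finite
supports, as Gillet and Levine \cite{GL} do in $K$--theory. Dilation is due to
Quillen \cite{Q}, and is also central to Liu's proof \cite{L} of the unramified
Grothendieck--Serre conjecture. A related Noetherian induction appears in
Banecki's work \cite{Ba} on retract rationality. Proposition~\ref{approx} uses
the state space formulas of rational matrix interpolation \cite{BGR}; for simply
connected groups over valued fields a result of this kind is due to Sawant
\cite{Sa}.

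Section~\ref{s2} sets up equivariant torsors. Section~\ref{s3} studies them on
the projective line over an arbitrary local base, and Section~\ref{s4} deduces
statements of Grothendieck--Serre type at points with stabilizers.
Section~\ref{s5} contains the separation argument. Theorem~\ref{main} is proved
in Section~\ref{s6}. Theorem~\ref{main1} and other applications are in
Section~\ref{s7}.

\section{Equivariant torsors}\label{s2}

\subsection{Some terminology}\label{term}
In Sections~\ref{s2}--\ref{s5}, $G\subset\GL_N$ is a $k$--group with reductive
identity component, so that $\GL_N/G$ is affine. We fix $m\ge2$ and a
homomorphism $\eta:\mu=\mu_m^n\to G$, through which $\mu$ acts on $G$ and on
$\GL_N$ by conjugation.

\emph{Everything is $\mu$--equivariant.} A ring $\Lambda$ is a Noetherian
$k$--algebra graded by $(\mathbb Z/m)^n$. Elements and ideals are homogeneous,
$G(\Lambda)$ is the group of equivariant points, and a $G$--torsor is
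\emph{trivial} if it has an equivariant section. The coordinate $t$ of $\bA^1$
or $\bP^1$ may have any degree. The ring $\Lambda$ is finite over its ring of
invariants $\Lambda_0$, and the words point, local, semi-local, localization and
henselization refer to $\Lambda_0$. The \emph{residue field} of a local ring is
$\kappa=\Lambda/\rad\Lambda$. It is a \emph{graded field}: its non-zero
homogeneous elements are units, and it is \'etale over the field $\kappa_0$. In
particular a henselian local ring contains its residue field.

We glue torsors along \'etale neighbourhoods, along formal neighbourhoods of
Cartier divisors, and along unions of two closed subschemes. By Hensel's lemma
we mean that sections of smooth affine schemes lift along henselian pairs
\cite{E}; the argument is equivariant since $\mu$ is linearly reductive.

If $\Lambda$ is semi-local, a \emph{divisor} of $\bP^1_\Lambda$ is a closed
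subscheme which is finite and flat over $\Lambda$. We write $T_W$ for the
semi-local ring of $\bP^1_\Lambda$ at the closed points of a divisor $W$. A
torsor on an open subset of $\bP^1_\Lambda$ is trivial off some divisor if and
only if it is trivial near the generic points of the closed fibres.

We quote the following form of the Fedorov--Panin theorem \cite{FP}; the
reduction to connected groups is in \cite[\S3]{CGP}.

\smallskip
\noindent(GS) \emph{Over a regular local $k$--algebra without $\mu$--action,
generically isomorphic $G$--torsors are isomorphic.}
\smallskip

\noindent By descent it applies to equivariant torsors wherever $\mu$ acts
freely.

\begin{lemma}\label{P1}
Let $\cN$ be a torsor on $\bP^1_\Lambda$, with $\Lambda$ semi-local.

{\rm(a)} If $\cN$ is trivial along a section and the underlying $G$--torsor is
trivial on the geometric closed fibres, then $\cN$ is trivial.

{\rm(b)} If $\Lambda$ is a graded field, then $\cN|_{\bA^1}$ is the pull-back
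of $\cN|_{t=0}$. Hence, if $t$ is invariant, a generically trivial torsor on an
open subset of $\bA^1_\Lambda$ is trivial.

{\rm(c)} Let $\Lambda$ be local and contain its residue field $\kappa$. If
$\cN$ is trivial along $t=\infty$ and at the closed point of $t=0$, then
$\cN|_{\bA^1}$ is trivial.
\end{lemma}

\begin{proof}
(a) The associated vector bundle comes from $\Lambda$. The reduction to $G$ is
then a map from $\bP^1_\Lambda$ to $\GL_N/G$, hence is constant. So the
trivialization along the section extends uniquely, and therefore equivariantly.

(b) This is an equivariant form of \cite{RR}. Geometrically, the underlying
torsor is induced from $\mathcal O(1)$. So $t\partial_t$ lifts to $\cN$, and we
may average the lift over $\mu$. Thus the algebraic $\Lambda_0$--group of
automorphisms of $\cN$ covering a homothety surjects onto $\mathbf G_m$, and a
cocharacter of a maximal torus makes $\cN$ equivariant for $t\mapsto a^\ell t$,
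with $\ell>0$. The identity along $t=0$ lifts to a formal section of
$\Isom(\cN|_{t=0}\times\bA^1,\cN)$ invariant under $\mu\times\mathbf G_m$, and
such a section is polynomial. For the last assertion, extend the torsor to
$\bP^1$ and evaluate at a general $t\in\Q$.

(c) By (b) the closed fibre is trivial on $\bA^1_\kappa$, with a transition
function in $G(\kappa((1/t)))\subset G(\Lambda((1/t)))$. Reglue $\cN$ along
$t=\infty$ by its inverse and apply (a).
\end{proof}

\begin{lemma}[Quillen's dilation]\label{dil}
Let $C$ be a ring, $q\in C_0$, and let $\mathcal X$ be affine of finite type
over a neighbourhood of $u=0$ in $\Spec C[u]$. Suppose given a section along
$u=0$, and an extension of it to a neighbourhood of $u=0$ in
$\Spec C[1/q][u]$. After the substitution $u=q^Mv$, with $M\gg0$, both come
from a section over a neighbourhood of $v=0$ in $\Spec C[v]$.
\end{lemma}

\begin{proof}
Let $C\{u\}$ be the localization of $C[u]$ along $u=0$. The data form a point
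with values in $C\times_{C[1/q]}C[1/q]\{u\}$, and this ring is the colimit over
$M$ of the rings $C\{v\}$.
\end{proof}

We combine this with the following observation. If $B=S^{-1}\Lambda$ with
$\Lambda$ semi-local, a neighbourhood of the zero section in $\bA^d_B$ contains
all points with coordinates in $e\rad\Lambda$, for a suitable $e\in S$.

\begin{lemma}\label{near}
Let $\Lambda$ be semi-local, $B=S^{-1}\Lambda$, and let $\cP$ be a torsor over
$B$. Let $\cN$ be a torsor on a neighbourhood of a section $t=\tau$ of
$\bA^1_B$, Zariski locally isomorphic to $\cP$ at the points of this section.
Then there is $e\in S$ such that $\sigma^*\cN\cong\tau^*\cN$ for all
$\sigma\in\tau+e\rad\Lambda$.
\end{lemma}

\begin{proof}
We may assume $\tau=0$. Choose invariant $Q_1,\dots,Q_\ell\in\Lambda[t]$ such
that $\cN\cong\cP$ where $Q_j\ne0$, and such that the $Q_j(0)$ generate the
unit ideal of $B$. Apply Lemma~\ref{dil} to $\Isom(\cN(t),\cN(t+u))$, with
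$\Spec C$ an affine neighbourhood of $t=0$ and $q=Q_j$. We get $M$ and an ideal
$\fr=e_1\rad\Lambda$, $e_1\in S$, such that
$$
(\sigma+Q_j(\sigma)^Mv)^*\cN\cong\sigma^*\cN\qquad(\sigma,v\in\fr).
$$
Put $\fa_j=(Q_1(0)^M,\dots,Q_j(0)^M)\fr$, so that $\fa_0=0$. Let
$\sigma\in\fa_j$. Modulo $\fa_{j-1}$ we have $\sigma\equiv Q_j(0)^Mb$ with
$b\in\fr$, hence $Q_j(\sigma)\equiv Q_j(0)w$ with $w\in1+\rad\Lambda$.
Therefore $\sigma-Q_j(\sigma)^Mw^{-M}b\in\fa_{j-1}$. By induction on $j$,
$\sigma^*\cN\cong0^*\cN$ for all $\sigma\in\fa_\ell$, and $\fa_\ell$ contains
an ideal $e\rad\Lambda$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\Gamma$ be affine and \'etale over $\bA^1_\Lambda$, and let
$\Delta\subset\Gamma$ be a section lying over $t=\tau$. Let $Y\subset\Gamma$ be
a closed subscheme, quasi-finite over $\Lambda$ along $\Delta$. Let
$\Theta\supset\Delta$ be a $\Lambda$--finite closed subscheme whose closed
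points lie on $\Delta$. After shrinking $\Gamma$ around $\Delta$, there are an
\'etale map $\theta$ from $\Gamma$ to an open $\Omega\subset\bA^1_\Lambda$,
equal to $t$ on $\Theta$, and a $\Lambda$--finite closed subscheme
$Y^\sharp\subset\bP^1_\Lambda$, such that
$$
Y=\theta^{-1}(Y^\sharp)\simlgr Y^\sharp\cap\Omega .
$$
\end{lemma}

\begin{proof}
We may assume that $Y$ is quasi-finite and that $\Delta=\{t=\tau\}$. By
Zariski's main theorem, $Y$ is open in a finite $\Lambda$--scheme $\overline Y$.
Choose an invariant function $\iota$ on $\overline Y$ which is $1$ on
$Y\cap\Theta$ and vanishes on $\overline Y\setminus Y$. Replacing it by a power,
we may assume that $\iota/(t-\tau)$ extends to $\overline Y\setminus\Delta$.
Extend $\iota|_Y$ to $\Gamma$ with $\iota=1$ on $\Theta$, and put
$\theta=\tau+(t-\tau)/\iota$. This map is \'etale along $\Delta$. It also
defines a finite map $\overline Y\to\bP^1_\Lambda$, with image $Y^\sharp$ say,
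whose fibre over $t=\tau$ is $Y\cap\Delta$. By Nakayama's lemma that map is a
closed immersion near $t=\tau$. There $Y$ is open and closed in
$\theta^{-1}(Y^\sharp)$, and its complement misses $\Delta$.
\end{proof}

Consequently, let $\cP$ be a torsor over $\Lambda$. A torsor on $\Gamma$ which
is identified with $\cP$ off $Y$ descends to a torsor on $\Omega$ which is
identified with $\cP$ off $Y^\sharp$. We call it the \emph{transfer}.

\subsection{Coordinates and curves}\label{coord}
A ring $\Lambda$ \emph{has coordinates} $y_1,\dots,y_d$ if it is a filtered
colimit of \'etale $k[y_1,\dots,y_d]$--algebras. It is then regular. The
\emph{stratum} of a point $u$ is the closed subscheme defined by the $y_j$
which vanish at $u$.

To construct curves in $\Spec\Lambda$ we prescribe polynomials
$c^*y_j\in\Lambda[t]$, and a compatible map $c$ to $\Spec\Lambda$ on a closed
subscheme of $\bA^1_\Lambda$. Then $c$ extends uniquely to the henselization
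along this subscheme. Finitely presented data pulled back by $c$ are defined on
an affine \'etale neighbourhood $\Gamma$, and we argue as if $c$ itself were.

\begin{lemma}[Nagata's trick]\label{nagata}
Suppose that $P\in\Lambda$ is non-zero on the germ of the stratum of every
point, and fix $C\ge1$. There are integers $1=\nu_1,\nu_2,\dots,\nu_d$ with the
following property. Let $y_j=y_j(u)+\delta_j(s)$ be a formal arc at a point
$u$ such that, for each $j$, either $\nu_j\le\operatorname{ord}\delta_j\le
C\nu_j$ or $\delta_j=y_j(u)=0$. Then $P$ is non-zero on the arc.
\end{lemma}

\begin{proof}
The Taylor series of $P$ at $u$, in the variables with $\delta_j\ne0$, is
non-zero. Let $\alpha$ be its least exponent for the lexicographic order in
which $y_d$ is the most significant variable. For a fixed set of variables,
the conditions $\alpha\ge\beta$ define a descending family of closed sets. So
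only finitely many $\alpha$ occur. Choose $\nu_j>C\sum_{i<j}\alpha_i\nu_i$ for
all of them. Then the term of exponent $\alpha$ has strictly smaller order
than every other term.
\end{proof}

\section{Torsors on the relative line}\label{s3}

In this section $t$ is invariant, except in Lemma~\ref{copy} and
Proposition~\ref{toric}.

\begin{proposition}\label{approx}
Let $T$ be reduced and semi-local, let $g\in\rad T$ be an invariant
non-zero-divisor, and let $T^h$ be the henselization along $g$. Let $\gamma$ be
a map to $G$ from a neighbourhood of the sections $0$ and $1$ of
$\bA^1_{T^h[1/g]}$, with $\gamma(1)=1$. Then $\gamma(0)\in G(T[1/g])\,G(T^h)$.
\end{proposition}

\begin{proof}
Use a coordinate $z$ in which the two sections are $0$ and $\infty$. The ring
$T^h$ is a colimit of rings $T'[1/e]$, where $T'=T[\theta]/(F)$, the polynomial
$F$ is monic and invariant, and $\theta$ maps into $gT^h$ \cite[XI]{Ra}. We may
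assume that $\gamma$ is defined over $T'[1/ge]$ and that $F'(\theta)$ divides
$e$. The poles of $\gamma$ lie on a monic polynomial. So we can write
$$
\gamma(z)=1+C(z-A)^{-1}B
$$
with matrices over $T'[1/ge]$, in such a way that $\gamma(z)\in G$ off the
spectrum of $A$. Put $\delta=(ge)^M$ with $M\gg0$. Lift $\delta^2A$,
$\delta B$, $\delta C$ to matrices $a,b,c$ over $T'$ which are multiples of
$ge^2$.

Work in the splitting algebra of $F$, with roots $\theta_i$, and denote
conjugates by subscripts. Put
$$
A_i=\theta_i+a_i,\qquad A_i'=A_i-b_ic_i,\qquad
\gamma_i(t)=1+c_i(t-A_i)^{-1}b_i .
$$
Then $\gamma_i^{-1}=1-c_i(t-A_i')^{-1}b_i$, and
$\gamma_i(t)=\gamma((t-\theta_i)/\delta_i^2)$ where $ge_i\ne0$. Consider the
equations
$$
S_{ij}A_j-A_i'S_{ij}=b_ic_j .
$$
We take $S_{ii}=1$. For $i\ne j$, both $e_i$ and $e_j$ are explicit multiples of
$\theta_j-\theta_i$. After this factor is cancelled, the operator on the left is
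the identity modulo $g$, so we get a canonical solution $S_{ij}$, divisible by
$ge_ie_j$. The block matrix $S$ is $1$ modulo $g$. Define $X_j$ by
$\sum_jS_{ij}X_j=b_i$, and set
$$
\Phi(t)=1+\sum_jc_j(t-A_j)^{-1}X_j .
$$
This is symmetric in the roots, hence defined over $T$. Substituting
$b_ic_j=(t-A_i')S_{ij}-S_{ij}(t-A_j)$ gives
\begin{equation}\label{fus}
\gamma_i^{-1}\Phi=1+\sum_{j\ne i}(c_j-c_iS_{ij})(t-A_j)^{-1}X_j .
\end{equation}
The same equations say that $S$ conjugates the block matrix
$\bigoplus A_j-(X_ic_j)$ into $\bigoplus A_j'$. Hence
$\det\Phi=\prod_j\det\gamma_j$.

Take a geometric point of $\Spec T[1/g]$. Indices with $e_i=0$ contribute
nothing there. For the other indices the spectra of the $A_i$ are pairwise
disjoint, since $X\mapsto XA_j-A_iX$ is $\theta_j-\theta_i$ times an invertible
operator. By \eqref{fus}, $\gamma_i^{-1}\Phi$ is regular and invertible near
the spectrum of $A_i$. So $t\mapsto\Phi(t)^{-1}G$ is a morphism
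$\bP^1\to\GL_N/G$, and is constant. As $T$ is reduced and $\Phi(\infty)=1$, the
function $\Phi$ takes its values in $G$ over $T[1/g]$.

Over $T^h$ we may take $\theta_1=\theta$, and the other roots are then units.
Choose $\tau\in T_0$ congruent to $\theta$ modulo a very high power of $g$. All
the $\tau-A_j$ are invertible off $g=0$, so $\Phi(\tau)\in G(T[1/g])$. Both
$\gamma(0)^{-1}\gamma_1(\tau)$ and, by \eqref{fus},
$\gamma_1(\tau)^{-1}\Phi(\tau)$ are matrices over $T^h$ congruent to $1$ modulo
$g$. Thus $\gamma(0)^{-1}\Phi(\tau)\in G(T^h)$.
\end{proof}

\begin{proposition}\label{complete}
Let $\Lambda$ be semi-local. A torsor $\cN$ on $\bP^1_\Lambda$ which is trivial
off a divisor is trivial over $T_W$ for every divisor $W$.
\end{proposition}

\begin{proof}
We use induction on $\dim\Lambda$, and may assume $\Lambda$ reduced and
connected. After a change of coordinate, $W\subset\bA^1$ and $\cN$ has a
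trivialization $\varphi_0$ off $P=0$, with $P$ monic. We enlarge $W$ by a
section $t=t_0\in\Q$ with $P(t_0)$ a unit. For a closed $Z\subset\Spec\Lambda$
containing the closed points, let $\Lambda_Z$ be the henselization along $Z$.
We prove the assertion over $\Lambda_Z$ by Noetherian induction on $Z$. If
$\dim Z=0$ it follows from Lemma~\ref{P1}(b),(c).

Otherwise, let $\Lambda_1$ be the semi-local ring of $\Lambda$ at its minimal
primes and at the non-closed generic points of $Z$. Its dimension is smaller.
So over $\Lambda_1$ there is a trivialization $\varphi_1$ off $Q=0$, with $Q$
monic and $(P,Q)=1$. The torsor is obtained from the trivial one by regluing
along $Q=0$ by $\Psi=\varphi_1^{-1}\varphi_0$. Let $\cN_c$ be obtained from the
trivial torsor by regluing along $Q(t)Q(t-c)=0$ by $\Psi(t)\Psi(t-c)^{-1}$.
This family is defined for $c$ in a neighbourhood of the zero section, and
$\cN_0$ is trivial. Geometric triviality on $\bP^1$ is an open condition. So if
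$c$ is general at the closed points of $\Lambda_1$, then $\cN_c$ is trivial by
Lemma~\ref{P1}(a), and it is isomorphic to $\cN$ off $Q(t-c)=0$.

Choose $g\in\rad\Lambda$, invertible in $\Lambda_1$, with
$Q\in\Lambda[1/g][t]$. Take $c=c_0g^{-M}$, with $M\gg0$ and $c_0\in\Q$ general.
Then $Q(t-c)$ is a unit in $T[1/g]$, where $T$ is the ring $T_W$ over
$\Lambda_Z$. Replacing $g$ by a multiple, we find that $\cN$ is trivial over
$T[1/g]$. By induction it is trivial over the ring $T_W$ attached to
$\Lambda_{Z\cap\{g=0\}}$, which maps to $T^h$. Normalize both trivializations to
agree with $\varphi_0$ at $t_0$, and let $\gamma(t)$ be the transition function.
Proposition~\ref{approx}, applied to $s\mapsto\gamma(t+s(t_0-t))$, shows that
$\cN$ is trivial over $T$.
\end{proof}

A transfer is defined only on an open subset of the line. To get around this
we compare it with a second torsor having the same behaviour at the boundary.

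\begin{lemma}\label{copy}
Let $\Lambda$ be local, and let $W,Y$ be divisors of $\bP^1_\Lambda$, with $W$
disjoint from $t=0$ or from $t=\infty$. Let $\cN$ be a torsor on
$\bP^1_\Lambda\setminus W$, trivial off $Y$ and Zariski locally trivial on
$\Spec T_W\setminus W$. Let $f:\bP^1_\Lambda\to\bP^1_\Lambda$ be finite and
flat, and put $W'=f^{-1}(W)$. The following holds for $M\gg0$.

Let $Y'$ be a divisor, disjoint from $0$ and $\infty$ unless $t$ is invariant.
Let $\pi:Y'\to2Y+MW$ be a finite flat map whose restriction over $MW$ is
$f:MW'\to MW$. Then there is a torsor $\cP$ on $\bP^1_\Lambda\setminus W'$,
trivial off $\pi^{-1}(Y)$, and isomorphic to $f^*\cN$ on
$\Spec T_{W'}\setminus W'$.
\end{lemma}

\begin{proof}
Extend $\pi$ to $\sigma:\Spec T_{Y'}\to\bP^1_\Lambda$. The divisor
$Y'-\pi^{-1}(Y)$ contains all closed points of $Y'$, so
$\sigma^{-1}(Y)=\pi^{-1}(Y)$ by Nakayama's lemma. Likewise
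$\sigma^{-1}(W)=W'$. Let $\cP$ be $\sigma^*\cN$ near $Y'$, glued to the trivial
torsor off $\pi^{-1}(Y)$. Since $\sigma=f$ on $MW'$, Lemma~\ref{near}, applied
over $\Spec T_{W'}\setminus W'$, gives the isomorphism.
\end{proof}

\begin{theorem}\label{partial}
Let $\Lambda$ be local. A torsor on an open subset of $\bP^1_\Lambda$ which is
defined and trivial off a divisor is Zariski locally trivial.
\end{theorem}

\begin{proof}
By induction on $\dim\Lambda$, this holds at the points outside the closed
fibre. Let $\cN$ be any torsor on the complement of a divisor $W$ which is
trivial off a divisor $Y$. Let $Z$ be a semi-local $\Lambda$--algebra whose
closed points lie over that of $\Lambda$, and let $\tau$ be a $Z$--point of
$\bP^1\setminus W$. It suffices to show that $\tau^*\cN$ is trivial. We do this
for all $\cN$ at once, by induction on $\dim Z$. We may assume $Z$ reduced and
connected, and by Lemma~\ref{P1}(b) of positive dimension. Choose the
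coordinate so that $W=\{e=0\}$, $Y$ and $\tau$ lie in $\bA^1$.

\smallskip
\emph{Step 1.} For general $c\in\Q$, the function $t+ce^M$ embeds $2Y+MW$ in
$\bA^1$, and it is the identity on $MW$. Let $\pi$ be the inverse map on the
image. Lemma~\ref{copy}, with $f=\mathrm{id}$, gives a torsor $\cP$ on
$\bP^1_\Lambda\setminus W$ and an isomorphism $\iota:\cP\to\cN$ over $T_W[1/e]$.
It also gives a trivialization $\varphi_0$ of $\cP$ off a divisor $P_1=0$, and
this divisor misses $\tau$ because $c$ is general. From now on we work over $Z$.

\smallskip
\emph{Step 2. We may assume that $\iota$ is regular at the generic points of
the section $\tau$.} Indeed, $\cN$ is trivial near these points by
Lemma~\ref{P1}(b). So $\iota\varphi_0\beta$ is regular there for some
$\beta\in G(Z[t][1/(t-\tau)q])$, where $q(\tau)$ is a non-zero-divisor. Note
that $t-\tau$ is a unit in $T_W$. By Lemma~\ref{dil}, for $M'\gg0$ the element
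$$
\beta(t)\,\beta\bigl(t+c'(qP_1e)^{M'}\bigr)^{-1}
$$
defines an automorphism of $\cP$ over $T_W[1/e]$. For general $c'\in\Q$ its
second factor is regular at the generic points of $\tau$. We compose $\iota$
with this automorphism.

It follows that $\iota$ is defined off $W\cup H$, where $H$ is a divisor
disjoint from $W$ which meets $\tau$ in $g=0$, for a non-zero-divisor $g$.
Enlarging $H$, we may assume $g\in\rad Z$.

\smallskip
\emph{Step 3.} Let $Z^h$ be the henselization along $g$. The scheme
$(H\cup\tau)\otimes_ZZ/g$ has dimension less than $\dim Z$, so $\cP$ is trivial
on it. After multiplication by an element of $G(Z/g)$, the trivialization agrees
with $\varphi_0$ on $\tau$. By Hensel's lemma, $\cP$ has a trivialization
$\psi$ on the formal neighbourhood of $H\cup\tau$ in $\bP^1_{Z^h}$ which agrees
with $\varphi_0$ on $\tau$.

Use $\iota\psi$ to glue the restriction of $\cN$ to the formal neighbourhood of
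$H$ with the trivial torsor off $H$. We get a torsor $\cN^\sharp$ on the whole
of $\bP^1_{Z^h}$, with a section $\varphi^\sharp$ off $H$. Since $\psi=\varphi_0$
on $\tau$, there is an isomorphism $\tau^*\cN^\sharp\cong\tau^*\cN$ over $Z^h$
carrying $\varphi^\sharp(\tau)$ to $(\iota\varphi_0)(\tau)$. The latter section
is defined over $Z[1/g]$.

Choose $t_0\in\Q$ off $H$. By Proposition~\ref{complete}, $\cN^\sharp$ has a
section $\varphi^\sharp\gamma$ near $\tau\cup t_0$, and we may assume
$\gamma(t_0)=1$. Thus $\tau^*\cN$ is glued from trivial torsors over $Z[1/g]$
and $Z^h$ by $\gamma(\tau)$. Proposition~\ref{approx}, applied to
$s\mapsto\gamma(\tau+s(t_0-\tau))$, shows that it is trivial.
\end{proof}

Theorem~\ref{partial} also holds for $t$ of any degree, at the points where
$t\ne0,\infty$. To see this, apply it to $\cN(t(1+s))$ over the local ring of
such a point, with $s$ invariant. At the fixed point $t=0$ we have the following
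substitute.

\begin{proposition}\label{toric}
Let $\Lambda$ be a regular local ring containing its residue field, and let $t$
have any degree. Let $\cN$ be a torsor on a neighbourhood of $t=0$ in
$\bA^1_\Lambda$, trivial along $t=0$ and off a divisor $Y$. Then $\tau^*\cN$ is
trivial for every $\tau\in\rad\Lambda$ of the same degree as $t$.
\end{proposition}

\begin{proof}
Let $o$ be the closed point of $t=0$; we may assume $o\in Y$. Choose a divisor
$W\not\ni o$ off which $\cN$ is defined, containing $t=\infty$ and the other
closed points of $Y$. Put
$$
t=f(w)=\frac{aw}{1+w^m},\qquad a=1+\tau^m ,
$$
so that $f(\tau)=\tau$ and $f(0)=f(\infty)=0$. Define a cover
$\pi:Y'\to2Y+MW$ by a monic invariant polynomial of degree $m$ in $w$. We require
it to be $w^m-at^{-1}w+1$ over $MW$, and $w^m-tw^{m-1}+c$ over the component
of the closed fibre at $o$, with $c\in\Q$ general. On the closed fibre $w$
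separates points and tangent vectors, so it embeds $Y'$ in
$\bP^1\setminus\{0,\infty\}$. Let $y$ be the point $w^m=-c$ of the closed fibre.

By the remark above, Lemma~\ref{copy} applies. It gives a torsor $\cP$,
isomorphic to $f^*\cN$ off $W'\cup H$ for some divisor $H$ disjoint from $W'$.
We enlarge $H$ so that it contains $y$ and the sections $0,\infty$. The torsor
$\cP$ has a section $\varphi_0$ off $\pi^{-1}(Y)$, and $y$ is the only closed
point of $H$ on $\pi^{-1}(Y)$. By the same remark, $\cP$ has a section
$\varphi_0\gamma$ near $y$. Here $\gamma$ is regular off
$\pi^{-1}(Y)\cup\{q=0\}$, with $q\in T_H$ and $q(y)\ne0$. Choose an invariant
$\rho\in q^{M'}T_H$, with $M'\gg0$, which is general at $y$ and such that
$\rho/q^{M'}$ vanishes at the other closed points of $H$. Then
$$
\varphi_0\,\gamma(w)\,\gamma(w(1+\rho))^{-1}
$$
is regular at $y$, and by Lemma~\ref{dil} at the other closed points. So $\cP$
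is trivial near $H$.

Hence the restriction of $f^*\cN$ to a neighbourhood of $H$ is trivial off $H$,
and extends to $\bP^1_\Lambda$. The extension is trivial along $0$ and $\infty$.
By Lemma~\ref{P1}(c) it is trivial on $\bA^1$, and we restrict to $w=\tau$.
\end{proof}

\section{Local triviality along the strata}\label{s4}

\begin{proposition}\label{fixed}
Let $X$ be a local ring with coordinates. A torsor $\cE$ over $X$ which is
trivial near the generic point of the stratum of the closed point is trivial.
\end{proposition}

\begin{proof}
The torsor is trivial off $P=0$, with $P$ as in Lemma~\ref{nagata}. Define a
curve $c$ by $c^*y_j=y_j(1+t^{\nu_j})$, with $t$ invariant and $c=\mathrm{id}$ on
$t=0$. Then $c^*P=0$ is quasi-finite along $t=0$. The transfer of $c^*\cE$ is
Zariski locally trivial by Theorem~\ref{partial}, and it restricts to $\cE$ on
$t=0$.
\end{proof}

Let $X$ be a local ring with coordinates $x_i$, and let $I$ be the set of
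indices of those which vanish at the closed point. We say that $X$ \emph{has
retractions} if for each $j\in I$ there is a $k$--endomorphism $r_j$ of $X$,
congruent to the identity modulo $x_j$, which kills $x_j$ and fixes the other
coordinates. The $r_j$ are unique and commute. They pass to the quotients
$X/x_i$ and to the localizations at the ideals $(x_J)=(x_j)_{j\in J}$, for
$J\subset I$. We call a torsor over $X$ \emph{standard} if it is trivial over
the residue field of $(x_J)$ for every non-empty $J\subset I$.

\begin{theorem}\label{standard}
Let $X$ have coordinates and retractions, and let $\cE$ be a standard torsor
over $X$.

{\rm(1)} If $\cE$ is generically trivial, then it is trivial.

{\rm(2)} In any case $\cE$ is trivial modulo $\prod_{i\in I}x_i$.
\end{theorem}

\begin{proof}
(1) We use induction on $|I|$. By Proposition~\ref{fixed} we may localize and
assume that $(x_I)$ is the maximal ideal. The case $I=\emptyset$ is then
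clear. In general the product of the $r_j$ embeds the residue field in $X$.

Fix $j\in I$. By induction $\cE$ is trivial on $X/x_j$, and near the point
$(x_{I\setminus j})$. Through $r_j$, the ring $X$ is a colimit of \'etale
neighbourhoods of the zero section in the line over $X/x_j$, and
$(x_{I\setminus j})$ is the generic point of the closed fibre.
Lemma~\ref{transfer} gives $\theta\in X$ and a torsor $\cN$ near the zero section
of this line with $\theta^*\cN\cong\cE$. It is trivial along $t=0$ and off a
divisor. Extend the base to $X$ and apply Proposition~\ref{toric} with
$\tau=\theta$.

(2) By (1), $\cE$ is trivial on each $X/x_j$. Suppose that it is trivial on
$X/h$, where $h$ is a product of some of the other $x_i$. The two
trivializations differ on $X/(h,x_j)$ by an element of $G$, which $r_j$ lifts
to $G(X/h)$. After correction they glue.
\end{proof}

\section{Separation of closed points}\label{s5}

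Let $\overline\Lambda$ be a semi-local $k[x_1,\dots,x_n]$--algebra, torsion free
over a domain $\overline\Lambda_0$, with at least two closed points. Let
$\Lambda$ be its local ring at one of them, $\fm$, and let $\Lambda''$ be its
semi-local ring at the others. Put
$$
B=\Lambda\otimes_{\overline\Lambda}\Lambda'' .
$$
This is a localization of $\Lambda''$, at invariant elements $e\notin\fm$. If
an ideal $\fa\subset\Lambda$ satisfies $\fa B=B$, then $\fm$ is the only maximal
ideal which can contain $\fa\cap\overline\Lambda$. Hence:
\begin{equation}\label{crt}
\text{for every such $e$ there is an invariant $\lambda\in\fa$ with }
\lambda\in1+e\rad\Lambda''.\tag{$*$}
\end{equation}
We assume that $\Lambda$ has coordinates $x_1,\dots,x_n$ and retractions, and we
keep the notation $I$ of the previous section.

\begin{proposition}\label{sep}
Let $J\subset I$ be such that $f=\prod_{i\in I\setminus J}x_i$ is a unit in $B$.
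Let $\cP$ be a torsor over $\Lambda$ which is trivial modulo
$\prod_{i\in I}x_i$, and which is trivial if $J\ne\emptyset$. Let $\cE$ be a
torsor over $B$. Suppose that $\cE\cong\cP$ over $B[1/P]$ for some
$P\in\Lambda\setminus(x_J)$. Then $\cE\cong\cP$ over $B$.
\end{proposition}

\begin{proof}
We replace $P$ repeatedly until it is a unit. At a point of $\Spec B$ only
coordinates indexed by $J$ can vanish. So $P$ satisfies the hypothesis of
Lemma~\ref{nagata} over $B$.

\smallskip
\emph{Step 1: the basic move.} Let $c:\Gamma\to\Spec\Lambda$ be a curve as in
\S\ref{coord}, equal to the identity on a section $\Delta$ over $t=\tau$. Suppose
given an isomorphism $c^*\cP\cong\cP$ which is the identity on $\Delta$. Suppose
also that, over $B$, the subscheme $Y=\{c^*P=0\}$ is quasi-finite along $\Delta$,
and let $\theta$ and $Y^\sharp$ be as in Lemma~\ref{transfer}. Near $\Delta_B$
the torsor $c^*\cE$ is defined, and it is identified with $\cP$ off $Y$. Let
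$\cN$ be its transfer, so that $\tau^*\cN=\cE$.

The torsor $\cN$ is Zariski locally isomorphic to $\cP$ at each point $\tau(u)$,
$u\in\Spec B$. If no $x_i$ vanishes at $u$, this is (GS). Otherwise
$J\ne\emptyset$, so $\cP$ is trivial. The stratum of $\tau(u)$ contains the image
under $\tau$ of the stratum of $u$, so it is not contained in $Y^\sharp$, and
Proposition~\ref{fixed} applies. By Lemma~\ref{near} there is therefore
$e\notin\fm$ such that
\begin{equation}\label{move}
\cE\cong\cP\ \text{ over }\ \Spec B\setminus\sigma^{-1}(Y^\sharp)
\qquad\text{for all }\sigma\in\tau+e\rad\Lambda''.
\end{equation}

\smallskip
\emph{Step 2: the case $\fm=(x_I)$.} If $J=I$, then $P$ is a unit. So assume
$J\ne I$. The retractions identify the completion of $\Lambda$ with
$\kappa[[x_I]]$. Say that $P$ has \emph{type} $\Sigma\subset I$ if the vertices
of its Newton polyhedron involve only variables indexed by $\Sigma$. Every $P$
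has type $I$, and type $\emptyset$ means that $P$ is a unit. So it suffices to
remove one index from $\Sigma$.

Choose this index in $\Sigma\cap J$ if possible, and call it $1$. If
$\Sigma\cap J=\emptyset$, first divide $P$ by the largest possible power of
$x_1\in B^\times$. In both cases $P_0=r_1(P)$ is not in $(x_J)$, and it has type
$\Sigma'=\Sigma\setminus\{1\}$.

\smallskip
\emph{A toric modification of the base.} In the monomials of $P$, set the
variables outside $\Sigma'$ equal to $1$, and let $\fb_1$ be the ideal generated
by the resulting monomials. Define $\fb_0$ in the same way from $P_0$. Then
$P\in\fb_1$, and $f^{\ell-1}\in\fb_0\subset\fb_1$ for some $\ell$. Put
$\fb=(\fb_0\fb_1)^m$, so that $\fb B=B$.

For a vertex $v$ of the Newton polyhedron of $\fb$, let $\Lambda_v$ be the local
ring of $\Lambda[\fb/x^v]$ at the ideal generated by $\fm$ and the $x^{a-v}$,
where $x^a\in\fb$ and $a\ne v$. Write $v=m(v_0+v_1)$, with $v_i$ a vertex for
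$\fb_i$. Then $\fb_i\Lambda_v=x^{v_i}\Lambda_v$, and every other monomial of
$\fb_i$ is $x^{v_i}$ times a non-unit. In view of the types of $P$ and $P_0$:
\begin{itemize}
\item[(i)] $P_0/x^{v_0}$ is a unit of $\Lambda_v$;
\item[(ii)] if $P=\sum p_ax^a$, where $x^a$ runs over the minimal generators of
$\fb_1$, then $p_{v_1}\notin(x_{I\setminus1})$.
\end{itemize}

Choose an invariant $h\in\fb\cap\overline\Lambda$ which is a unit in $\Lambda''$
and generates every $\fb\Lambda_v$; a general $\Q$--linear combination of
invariant generators will do. Take the semi-local ring of
$\overline\Lambda[(\fb\cap\overline\Lambda)/h]$ at the closed points of
$\Lambda''$ and of the $\Lambda_v$, and tensor it with $\Lambda$. We obtain a
localization $U$ of $\Lambda[\fb/h]$ with
$$
\Spec U=\Spec B\cup\bigcup_v\Spec\Lambda_v .
$$
The ideal $\fb_1U$ is invertible.

\smallskip
\emph{The curve.} Let $t$ have the degree of $x_1$, and let
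$\rho=t^m(t^m-x_1^m)$. Take the $\nu_j$ from Lemma~\ref{nagata} with $C=2m$, and
put
$$
c^*x_1=t,\qquad c^*x_j=x_j(1+\rho^{\nu_j})\quad(j\ne1).
$$
We let $c$ be the identity on $\Delta=\{t=x_1\}$, and $r_1$ on
$\Delta'=\{t=\prod_Ix_i=0\}$. The trivialization of $\cP$ modulo $\prod_Ix_i$
gives an isomorphism $c^*\cP\cong\cP$ on $\Delta'$, equal to the identity on
$\Delta\cap\Delta'$. By Hensel's lemma there is an \'etale neighbourhood
$\Gamma$ of $\Delta\cup\Delta'$ carrying an isomorphism $c^*\cP\cong\cP$ which is
the identity on $\Delta$.

Let $Y\subset\Gamma_U$ be defined by the ideal $(c^*P)\fb_1^{-1}$. It is
quasi-finite along $\Delta$: over $B$ by Lemma~\ref{nagata}, and over the
$\Lambda_v$ by (ii). The subscheme $\{t=f^\ell=0\}$ lifts to $\Gamma_U$, and
$c=r_1$ on it. Its closed points lie over those of the $\Lambda_v$, hence on
$\Delta$. Apply Lemma~\ref{transfer} over $U$, with
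$\Theta=\Delta\cup\{t=f^\ell=0\}$. By \eqref{crt} we can choose
$\sigma=\lambda x_1\in f^\ell\Lambda$ so that \eqref{move} holds.

\smallskip
\emph{The new equation.} Let $P^\sharp$ be an equation of $Y^\sharp$ at the
closed point of the zero section of $\bA^1_{\Lambda_v}$. Up to a unit,
$\theta^*P^\sharp$ is $c^*P/x^{v_1}$. On $\{t=f^\ell=0\}$ we have $\theta=0$ and
$c^*P=P_0$. Hence, by (i),
$$
P^\sharp(\sigma)\equiv P^\sharp(0)\equiv(\text{unit})\cdot x^{v_0-v_1}
\pmod{f^\ell\Lambda_v}.
$$
Since $f^\ell$ is $x^{v_0-v_1}$ times a non-unit, $\sigma^{-1}(Y^\sharp)$ is
defined in $\Lambda_v$ by $x^{v_0-v_1}$. Choose an invariant element in the
ideal of $\sigma^{-1}(Y^\sharp)\subset\Spec U$ which generates the $m$--th power
of this ideal in each $\Lambda_v$, and clear its denominator. We get
$P'\in\Lambda$ such that $\cE\cong\cP$ over $B[1/P']$ and, for some $d\ge0$,
$$
P'=(\text{unit})\cdot x^{dv+m(v_0-v_1)}\quad\text{in every }\Lambda_v .
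$$
A monomial valuation with general positive weights dominates one of the
$\Lambda_v$. So the exponents $dv+m(v_0-v_1)$ are exactly the vertices of the
Newton polyhedron of $P'$, and $P'$ has type $\Sigma'$. Finally, give the
variables indexed by $J$ very large weights. As $\fb_0$ and $\fb_1$ contain a
power of $f$, the corresponding $v_0$ and $v_1$ do not involve these variables.
Thus $P'\notin(x_J)$.

\smallskip
\emph{Step 3: the general case.} If $P\in(x_I)$, then $J\ne I$, so the point
$(x_I)$ is not in $\Spec B$. Apply Step 2 to the semi-local ring of
$\overline\Lambda$ at $(x_I)$ and at the closed points of $\Lambda''$. It shows
that we may assume $P\notin(x_I)$. Now use the curve from the proof of
Proposition~\ref{fixed}, with an isomorphism $c^*\cP\cong\cP$ provided by
Hensel's lemma. Lemma~\ref{transfer} applies over $\Lambda$, with $\tau=0$.
Choose $\sigma\in\overline\Lambda_0$ which lies in $e\rad\Lambda''$ and is general
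at $\fm$. Then $\sigma^{-1}(Y^\sharp)$ is empty, and \eqref{move} concludes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s6}

\subsection{Reductions}\label{red}
We use two known results, valid for every linear algebraic group over a field of
characteristic zero.

\smallskip
\noindent(Ac) \emph{The map $H^1_{loop}(R_n,G)\to H^1(F_n,G)$ is bijective}
\cite[th.~8.1]{GP}.

\noindent(Un) \emph{The map $H^1(k(t),G)_{R_1-unr}\to H^1(k((t)),G)$ is
bijective} \cite[th.~1.2]{CGP}.
\smallskip

We have $K\subset F_n$, and $H^1(F_r,G)\to H^1(F_n,G)$ is injective by
specialization. So by (Ac) it remains to show that every unramified class $E$
comes from a loop torsor. Over a field of characteristic zero, $G$ and a Levi
subgroup have the same $H^1$. We may therefore assume that $G^0$ is reductive.

It is enough to treat $A=k[t_1,\dots,t_n]^h$, the henselization at the origin.
Indeed, by Popescu's theorem \cite{Po} a general $A$ is a filtered colimit,
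along local maps, of rings $k[t,z]^h$. The class $E$ extends to
$\Spec A_D\setminus\{g=h=0\}$ for some coprime $g,h\in A$. This torsor descends
to one of the rings $k[t,z]^h$, in which $g$ and $h$ are again coprime. If it is
generically a loop torsor there, then by (GS) it is so at every point, in
particular at the image of $\Spec K$.

It is also enough to treat $r=n$. Suppose that a loop torsor $L$ over $R_n$
is unramified along $t_i=0$. Apply (Ac) with $t_i$ as the last variable. It shows
that $L$ is isomorphic to a loop torsor not involving $t_i$, hence to
$L|_{t_i=1}$. We do this for all $i>r$.

We now argue by induction on $n$, for all $k$ and $G$. The case $n=0$ is
trivial. The case $n=1$ follows from (Ac), since $K$ and $F_1$ then have the
same $H^1$. Let $n\ge2$, and let $\widehat K_i$ be the completion of $K$ along
$t_i=0$.

\begin{lemma}\label{branch}
For each $i$ there is a loop torsor $L_i$ over $R_n$ with $E\cong L_i$ over
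$\widehat K_i$.
\end{lemma}

\begin{proof}
Write $\widehat K_i=K_i((t_i))$, with $K_i=\Frac(A/t_i)$. By (Ac), $E$ is given
over this field by a pair over $K_i$: a $G$--torsor together with an action of
some $\mu_m$ on it. Hence $E$ extends in codimension one to a
$\mu_m$--equivariant torsor over $A[t_i^{1/m}][1/\prod_{j\ne i}t_j]$. It then
extends in codimension two, because reflexive modules are free there and
$\GL_N/G$ is affine \cite[\S6]{CTS}. Restricting to $t_i=0$, we see that our pair
is unramified on $\Spec A/t_i$ off the other branches.

The pairs of a given geometric type form a gerbe $[Q/\GL_N]$ over $k$, where $Q$
is a homogeneous space. This space has a point over $K_i$, hence over an iterated
Laurent series field, hence over $k$ \cite{Fl}. So the pairs of this type are the
torsors under the centralizer of some $\mu_m\to{}^zG$ defined over $k$. By
induction our pair is a loop torsor under this centralizer, in the variables
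$t_j$, $j\ne i$. Together with the action of $\mu_m$ it defines $L_i$.
\end{proof}

Let $\fp=(t_1,\dots,t_{n-1})$, and let $u\subset\fp$ be a prime containing $t_i$.
By induction $E$ is a loop torsor over the fraction field of the henselization
$A_u^h$. By (Ac), with $t_i$ last, it is isomorphic to $L_i$ there. The case
$u=\fp$ and (Ac) show that $L_1,\dots,L_{n-1}$ are isomorphic. After twisting $G$
over $k$, this loop torsor is given by a homomorphism $\eta:\mu_m^n\to G$, and we
may take $m\ge2$.

We return to the conventions of \S\ref{term}, with
$$
\widetilde A=A[x_1,\dots,x_n]/(x_i^m-t_i).
$$
The local rings of $\widetilde A$ have coordinates and retractions. We regard $E$
as an equivariant torsor over $\Frac\widetilde A$. A \emph{model} is a standard
torsor with generic fibre $E$. For every prime $u\subset\fp$ there is a model over
$\widetilde A_u^h$. If $u\in D$ it is the trivial torsor, by what we have just
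seen. If $u\notin D$ it exists by the induction hypothesis with $r=0$.

\begin{theorem}\label{model}
For every prime $u\subset\fp$ there is a model over $X=\widetilde A_u$.
\end{theorem}

\begin{proof}
We use induction on the height of $u$. For a point $\zeta$ of $\Spec X$ let
$J(\zeta)\subset I$ index the coordinates which vanish at $\zeta$. Let $Z$ be a
non-empty closed subset of $\Spec X$, stable under the retractions. The
henselization $X_Z$ along $Z$ has retractions. We show by Noetherian induction
on $Z$ that there is a model over $X_Z$. This is known when $Z$ is the closed
point, and the case $Z=\Spec X$ is the theorem.

Choose a generic point $\zeta$ of $Z$ for which $J=J(\zeta)$ is minimal. There is
a model $\cE$ at $\zeta$. It is defined off a closed set $S\not\ni\zeta$, and we
include in $S$ the divisors $x_i=0$ for $i\in I\setminus J$. Let $Z'$ be the
smallest stable closed set containing $Z\cap S$. Then $\zeta\notin Z'$. For
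otherwise $\zeta$ would be the image of a point $\xi\in Z\cap S$ under a product
of retractions $r_j$. These $j$ lie in $J$, and $J(\xi)\subset J$. Minimality
forces $J(\xi)=J$, and then $\xi=\zeta$.

So there is a model $\cP$ over $X_{Z'}$. By Theorem~\ref{standard}(2) it is
trivial modulo $\prod_Ix_i$. If $J\ne\emptyset$, then $Z\subset D$ by minimality,
and $\cP$ is trivial by Hensel's lemma. In that case $\cE$ is generically
trivial over $X_{Z'}$, so by Theorem~\ref{standard}(1) it is trivial at the point
$(x_J)$ of $X_{Z'}$. Thus in all cases $\cE\cong\cP$ off $S\cup\{P=0\}$ for some
$P\in X_{Z'}\setminus(x_J)$.

These data are defined over a local, essentially \'etale $X_Z$--subalgebra
$\Lambda$ of $X_{Z'}$. Adjoining its images under the products of the $r_j$, we
may assume that $\Lambda$ has retractions. Let $\overline\Lambda_0$ be the
normalization of $(X_Z)_0$ in $\Frac\Lambda_0$, and put
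$\overline\Lambda=\overline\Lambda_0\otimes_{(X_Z)_0}X_Z$. Then $\Lambda$ is the
local ring of $\overline\Lambda$ at a closed point. If there is no other closed
point, then $\Lambda=X_Z$ and we are done. Otherwise define $\Lambda''$ and $B$ as
in Section~\ref{s5}.

The preimage of $S$ in $\Spec X_Z$ is henselian along $Z\cap S\subset Z'$. So
$\Spec\Lambda\to\Spec X_Z$ is an isomorphism over it. The preimage of $S$ in
$\Spec\Lambda$ is therefore closed in $\Spec\overline\Lambda$, and misses
$\Spec B$. Proposition~\ref{sep} now gives $\cE\cong\cP$ over $B$. This
isomorphism is defined over $\Lambda[1/h]$, for some $h\in\overline\Lambda_0$
which is a unit in $\Lambda''$ and vanishes on the preimage of $S$ in
$\Spec\Lambda$.

The ring $\overline\Lambda/h=\Lambda/h$ is local, finite and unramified over
$X_Z$, with the same residue field. So it defines a closed subscheme
$H\subset\Spec X_Z$, and $\Spec\Lambda$ is an \'etale neighbourhood of $H$. Glue
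$\cP$ over $\Lambda$ with $\cE$ off $H$. The generic point of a stratum of $D$
either lies in $H$, where the result agrees with $\cP$, or lies outside $S$. In
the second case it is a generization of $\zeta$, and $\cE$ is standard there. So
the result is a model.
\end{proof}

\subsection{End of the proof}
Put $x'=(x_1,\dots,x_{n-1})$ and $y=x_n$. Take a model over $\widetilde A_\fp$. It
is trivial over the residue field. By Nakayama's lemma the associated
$\GL_N$--torsor is trivial, and the model is the pull-back of
$\GL_N\to\GL_N/G$ along a point $p\in(\GL_N/G)(\widetilde A_\fp)$ which reduces to
the base point $p_0$. By Hensel's lemma $p=gp_0$, with
$g\in\GL_N(k((y))[[x']])$ congruent to $1$ modulo $x'$. We have
$k((y))=k[[y]]\oplus y^{-1}k[y^{-1}]$. Successive approximation (Cartan's lemma,
see \cite{H}) therefore gives
$$
g=g_+g_-,\qquad g_+\in\GL_N(k[[x',y]]),\quad g_-\in\GL_N(k[y^{-1}][[x']]).
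$$
Put $q=g_+^{-1}p=g_-p_0$. By Weierstrass preparation, $p$ has a denominator $P$
which is a distinguished polynomial in $t_n$ over $k[[t_1,\dots,t_{n-1}]]$. The
affine coordinates of $q$ lie in
$$
k[[x',y]][1/P]\ \cap\ k[y^{-1}][[x']]\ \subset\ k[[x']][y,1/P].
$$
Let $K'=\Frac k[[t_1,\dots,t_{n-1}]]$ and
$\widehat K=\Frac k[[t_1,\dots,t_n]]$. Descending along the Kummer cover, we obtain
from $q$ a $G$--torsor $E'$ over $K'[t_n^{\pm1},1/P]$, with $E'\cong E$ over
$\widehat K$.

At an irreducible factor of $P$, the fields $K'(t_n)$ and $\widehat K$ have the
same completion. If this factor is not $t_n$, then $E$ is unramified there, and so
is $E'$. Thus $E'$ is unramified over $K'[t_n^{\pm1}]$. The field $K'((t_n))$
contains $\widehat K$ and $\widehat K_n$, so $E'\cong L_n$ over it by
Lemma~\ref{branch}. By (Un), $E'\cong L_n$ over $K'(t_n)$. Hence $E\cong L_n$ over
$\widehat K$. By Artin approximation \cite{Po}, a $K$--variety with a
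$\widehat K$--point has a $K$--point. So $E\cong L_n$ over $K$. \qed

\section{Applications}\label{s7}

We go back to the notation of the Introduction.

\subsection{A disjoint union decomposition for $A_D$--torsors}
We prove Theorem~\ref{main1}. Let $E$ be a $G$--torsor over $A_D$. By
Theorem~\ref{main} there is exactly one loop class $[L]$ with $E_K\cong L_K$. Two
torsors over $A_D$ are generically isomorphic if and only if they are Zariski
locally isomorphic. This follows from (GS), since torsors under twisted forms of
the unipotent radical are trivial over affine schemes. So the fibre of
$[E]\mapsto[L]$ is the image of $H^1_{Zar}(A_D,{}^LG)$ under the torsion
bijection. \qed

\subsection{The local structure of ramification}
Theorem~\ref{main} applies to the henselian local rings of any smooth variety in
characteristic zero. Once the ramification of a torsor over the function field
lies in a strict normal crossing divisor, it describes the torsor at every point,
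with no further blowing up. Let $K_v$ be the completion of $K$ along the
exceptional divisor of the blow-up of the closed point of $\Spec A$.

\begin{corollary}
Let $E,E'\in H^1(K,G)_{A_D-unr}$, with $n\ge1$.

{\rm(1)} For some $m$, the class of $E$ over $K(t_1^{1/m},\dots,t_r^{1/m})$ comes
from $H^1(k,G)$.

{\rm(2)} If $k$ is algebraically closed, then $E$ is split by such a Kummer
extension, and it is induced from a finite abelian subgroup of $G$ with at most
$r$ generators.

{\rm(3)} If $E$ and $E'$ agree over $K_v$, or over the completion of $K$ along one
of the divisors $t_i=0$, then $E=E'$.
\end{corollary}

\begin{proof}
Loop torsors have properties (1) and (2) by definition. Each field in (3) embeds
in the iterated Laurent series field attached to some basis of the monomials of
$R_n$, so (3) follows from (Ac).
\end{proof}

\subsection{Semisimple groups and Lie algebras}
We finally take for $G$ the automorphism group of a split semisimple group, or of
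a split semisimple Lie algebra $\mathfrak g$. This is where disconnected groups are
needed.

\begin{corollary}
{\rm(1)} A semisimple $K$--group $H$ with good reduction at the height one primes
of $A_D$ is the generic fibre of a loop group scheme. It has a parabolic subgroup
of a given Galois stable type if and only if $H_{K_v}$ has one.

{\rm(2)} Every $A_D$--form of $\mathfrak g\otimes_kA_D$ is Zariski locally
isomorphic to $\mathcal L\otimes_{R_r}A_D$, for a loop form $\mathcal L$ of
$\mathfrak g\otimes_kR_r$ which is unique up to $R_r$--isomorphism.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{main} and~\ref{main1}. For loop group schemes the criterion
in (1) is \cite[th.~4.1]{G1}.
\end{proof}

\end{document}
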